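\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[UKenglish]{babel}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\e{\varepsilon}
\newcommand\f{\varphi}
\newcommand\w{\wedge}
\newcommand\qi{\mathbf{i}}
\newcommand\qj{\mathbf{j}}
\newcommand\qk{\mathbf{k}}
\newcommand\minus{\smallsetminus}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Third-power associative real division algebras]{The structure of the third-power associative real division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

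\begin{document}

\begin{abstract}
Every finite-dimensional real division algebra satisfying $xx^2=x^2x$ is shown to be
power-commutative, and the description of all such algebras is reduced to that of the
quadratic ones.

In dimension four, only the algebras classified by Darp\"o and Rochdi occur. In dimension
eight, such an algebra either is a planar isotope of a quadratic division algebra or
belongs to one of three explicit families. For these families we give a necessary and
sufficient division criterion and determine all isomorphisms. A conjecture of Darp\"o and
Rochdi on idempotents follows.
\end{abstract}

\maketitle

\section{Introduction}

An algebra is \emph{third-power associative} if it satisfies the identity $xx^2=x^2x$, and
\emph{power-commutative} if each of its elements lies in a commutative subalgebra. The
second condition implies the first. Over the real numbers, both hold in the following
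classes.
\begin{enumerate}
\item \emph{Quadratic algebras:} unital algebras in which $1,x,x^2$ are always linearly
  dependent.
\item \emph{Flexible algebras:} algebras satisfying $(xy)x=x(yx)$.
\end{enumerate}

All algebras below are real and finite-dimensional. A non-zero algebra is a
\emph{division algebra} if it has no zero divisors; its dimension is then $1$, $2$, $4$ or
$8$ \cite{BM,Ke}. The flexible division algebras have been classified
\cite{BBO,CDKR,Da1,Da2}. So have the quadratic ones of dimension four \cite{Os,Di},
whereas in dimension eight their classification is an open problem; see \cite{DiRu}.

Darp\"o and Rochdi \cite{DR} classified the power-commutative division algebras of
dimension four. Their main theorem states that such an algebra has an \emph{omnipresent}
idempotent, that is, a non-zero idempotent belonging to all two-dimensional subalgebras.
They also showed \cite[Theorem~8]{DR} that the power-commutative division algebras with an
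omnipresent idempotent are exactly the \emph{planar isotopes} of quadratic division
algebras $B$. These have the product $(x,y)\mapsto(Tx)(Ty)$, where $T\in\mathrm{GL}(B)$
fixes $1$ and preserves each subspace $\spann\{1,x\}$.

Two questions remain. The first is whether third-power associativity is a sufficient
hypothesis. In dimension four, this is known if the algebra has a non-zero central element
or satisfies $(xx^3)x=x(x^3x)$ \cite{DTRR}. Diankha, Rochdi and Traor\'e \cite{DRT} proved
that a unital third-power associative division algebra is quadratic unless it is
eight-dimensional and generated by one element, and asked whether the exception occurs.
The absolute valued case is also understood \cite{El,Ra}. We remove all additional
hypotheses.

\begin{thm}\label{main1}
Every third-power associative real division algebra $A$ is power-commutative. Moreover, if
$\dim A\ge2$, then the centraliser of $x$ equals $\spann\{x,x^2\}$ for all $x$ in a dense
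open subset of $A$.
\end{thm}

The second question is what happens in dimension eight, where Okubo's pseudo-octonion
algebra \cite{Ok} is flexible but has no omnipresent idempotent. To answer it, we introduce
three eight-dimensional spaces $M=M_+,M_-,M_0$. Each carries a commutative product $*$, a
quadratic form $\gamma$, an alternating trilinear form $\Theta$, and a cubic form $\nu$ on
the dual space $M^\vee$.

Let $G_\pm=\diag(1,\pm1,1)$, and let $M_\pm$ be the real space of those traceless complex
$3\!\times\!3$-matrices $x$ for which $G_\pm x$ is Hermitian. Identify $M_\pm^\vee$ with
$M_\pm$ by $w(x)=\tr(wx)$, and set
\begin{align*}
x*y&=\tfrac12(xy+yx)-\tfrac13\tr(xy)I, & \gamma(x)&=\tfrac16\tr x^2,\\
\Theta(x,y,z)&=\tfrac1{2i}\tr\big((xy-yx)z\big), & \nu(w)&=\det w .
\end{align*}
Next, let $1,\qi,\qj,\qk$ be the standard orthonormal basis of the quaternions $\HH$, and
put $W=\spann\{\qi,\qj\}$ and $M_0=(\R\oplus W)\times\HH\times\R$. Elements of $M_0$ are
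written $x=(a,v,t)$, with $a=a_0+b$, $a_0\in\R$, $b\in W$. Linear forms are written
$w=(p,\xi,\theta)\in M_0$, where $w(x)=\langle p,a\rangle+\langle\xi,v\rangle+\theta t$.
With $\sigma(x)=(a^2,\,av,\,2a_0t+|v|^2)$, set
\begin{align*}
x*x&=\sigma(x)-\tfrac43a_0x, & \gamma(x)&=\tfrac19a_0^2-\tfrac13|b|^2,\\
\Theta(x,x',x'')&=\sum_{\text{cyclic}}\big(t\langle\qk a',a''\rangle-\langle\qk av',v''\rangle\big),
& \nu(w)&=p_0\theta^2+\tfrac14\theta|\xi|^2 .
\end{align*}
In all three cases, write $x\times y=\Theta(x,y,\cdot)\in M^\vee$. Given $\ell\in M^\vee$
and a linear map $\f:M^\vee\to M$, let $M(\ell,\f)$ be the space $M$ with multiplication
\begin{equation}\label{product}
xy=x*y+\ell(x)y+\ell(y)x+\f(x\times y).
\end{equation}

\begin{thm}\label{main2}
A third-power associative real division algebra of dimension at least four either has an
omnipresent idempotent, or is isomorphic to an algebra $M(\ell,\f)$ for a unique
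$M\in\{M_+,M_-,M_0\}$. The two cases are mutually exclusive.

Conversely, $M(\ell,\f)$ is always third-power associative, and it is a division algebra if
and only if the following two conditions hold.
\begin{itemize}
\item[(D1)] The quadratic form $Q_\ell(x)=\gamma(x)+\ell(x*x)-2\ell(x)^2$ is definite.
\item[(D2)] The equations $w(\f w)=0$ and $w(\f w*\f w)=\nu(w)$ have no common solution
  $w\in M^\vee\minus\{0\}$.
\end{itemize}
For each of the three spaces $M$, such pairs $(\ell,\f)$ exist.
\end{thm}

The isomorphism classes in the three families are the orbits of explicit groups
(Proposition~\ref{iso}); we do not list a cross-section for these orbits. Nor do we classify
the eight-dimensional quadratic division algebras, to which the case of an omnipresent
idempotent is reduced in \cite{DR}.

Section~\ref{sec:lemmata} collects general lemmata. Section~\ref{sec:families} studies the
algebras $M(\ell,\f)$, and Section~\ref{sec:idp} derives consequences of the two theorems,
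among them the conjecture made in \cite[Remark~17]{DR}. Theorem~\ref{main1} is proved in
Section~\ref{sec:proof1}, using only Section~\ref{sec:lemmata}. The proof of
Theorem~\ref{main2} is completed in Section~\ref{sec:proof2}.

We write $[x,y]=xy-yx$, $x\circ y=\frac12(xy+yx)$ and $C(x)=\{y\mid[x,y]=0\}$, and denote
left and right multiplication by $L_x$ and $R_x$. For subspaces $E,F$, the span of all
$[x,y]$ with $x\in E$, $y\in F$ is $[E,F]$. The polar form of a quadratic form $q$ is
normalised by $q(x,x)=q(x)$. A bilinear map is \emph{non-singular} if it is non-zero on
every pair of non-zero vectors.

\section{Lemmata}\label{sec:lemmata}

We begin with three known facts.

\begin{lma}\label{known}
\begin{enumerate}
\item \cite{Ho1} There is no symmetric non-singular bilinear map $\R^3\times\R^3\to\R^4$.
\item \cite{Ho2} There is no non-singular bilinear map $\R^5\times\R^5\to\R^7$.
\item Let $V$ be a vector space, $k\in\{1,2\}$ and $\dim V>k$. If
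  $\beta:V\to\Lambda^kV$ is a homogeneous polynomial map with $x\w\beta(x)=0$, then
  $\beta(x)=x\w f(x)$ for a homogeneous polynomial map $f:V\to\Lambda^{k-1}V$.
\end{enumerate}
\end{lma}

Indeed, a map as in (1) would embed $\R\mathrm{P}^2$ in $S^3$. A map as in (2) violates the
Stiefel--Hopf condition, since $\binom73$ is odd. Part (3) is the exactness of the Koszul
complex.

\begin{lma}\label{basic}
Let $A$ be an algebra.
\begin{enumerate}
\item Let $P\subset A$ be a subspace with $\dim P\ge2$, such that $x^2\ne0$ for all
  $x\in P\minus\{0\}$. Then $x\w x^2\ne0$ on a dense open subset of $P$.
\item If $A$ is a division algebra with $\dim A\ge4$, and $e\ne0$ satisfies
  $x\w x^2\w e=0$ for all $x$, then $e$ is a multiple of an omnipresent idempotent.
\end{enumerate}
\end{lma}

\begin{proof}
1. Otherwise $x\w x^2=0$ on $P$, so $x^2=\mu(x)x$ for a linear form $\mu$ on $P$, by
Lemma~\ref{known}(3). But $\mu$ has a non-trivial kernel.

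2. For every $y\notin\R e$ we have $2e^2=(e+y)^2+(e-y)^2-2y^2\in\spann\{e,y\}$. Hence
$e^2\in\R e$. By (1), each two-dimensional subalgebra is of the form $\spann\{x,x^2\}$, and
so contains $e$.
\end{proof}

The next lemma uses the signs of $\det L_a$ and $\det R_a$, which were studied by Darp\"o
and Dieterich \cite{DD}.

\begin{lma}\label{codim}
If $A$ is a third-power associative division algebra of dimension $n\in\{4,8\}$, then
$[A,A]$ has codimension at most one in $A$.
\end{lma}

\begin{proof}
Identify $A$ with $\R^n$, and let $S$ be the unit sphere. The signs $l=\sign\det L_a$ and
$r=\sign\det R_a$ do not depend on $a\ne0$. The multiplication
$S\times S\to A\minus\{0\}\simeq S$ has degree $r$ in the first variable and $l$ in the
second. Therefore the pointwise product of continuous maps $f,g:S\to A\minus\{0\}$
satisfies
$$\deg(fg)=r\deg f+l\deg g .$$
In particular, $x\mapsto x^2$ has the even degree $d=l+r$. Comparing the degrees of $xx^2$
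and $x^2x$ gives $r+ld=rd+l$, that is, $(l-r)(d-1)=0$. Thus $l=r$.

For a linear form $\lambda\ne0$, write $\lambda(xy)=x^TB_\lambda y$. The matrix $B_\lambda$
is invertible, as $A$ is a division algebra. The map sending $x\in S$ to the product of $x$
and $B_\lambda^{-1}x$ takes its values in the half-space $\lambda>0$, so it has degree zero.
Hence $r+l\sign\det B_\lambda=0$, and
$$\det B_\lambda<0\qquad\text{for all }\lambda\ne0.$$

Suppose that a two-dimensional space of forms $\lambda$ vanishes on $[A,A]$. Its non-zero
members give a connected family of invertible symmetric matrices, containing $-B_\lambda$
along with $B_\lambda$. Their common signature is then $(n/2,n/2)$. Since $n/2$ is even,
$\det B_\lambda>0$, a contradiction.
\end{proof}

The first step in the following proof is a standard argument about spaces of matrices of
bounded rank; cf.\ \cite{Fl}.

\begin{lma}\label{descent}
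Let $A$ be a third-power associative algebra, and $E\subset A$ a subspace closed under
squaring. Let $x\in E$ be such that $m=\dim(C(x)\cap E)$ is minimal. Then
$$E_x=\{y\in E\mid[y,E]\subset[x,E]\}$$
is a subspace closed under squaring, and $\dim(C(y)\cap E_x)\ge m$ for all $y\in E_x$.
\end{lma}

\begin{proof}
The choice of $x$ means that $\dim[x,E]$ is maximal. Choose $y_1,\dots,y_k\in E$ such that
the $[x,y_j]$ form a basis of $[x,E]$. Let $y\in C(x)\cap E$ and $z\in E$. If
$[z,y]\notin[x,E]$, then the $k+1$ vectors $[x+sz,y_j]$ and $[x+sz,y]=s[z,y]$ are linearly
independent for small $s\ne0$, contrary to maximality. Hence $C(x)\cap E\subset E_x$.

The elements $y\in E_x$ with $[y,E]=[x,E]$ form a non-empty Zariski open subset of $E_x$.
The previous paragraph applies to each of them, and $E_y=E_x$. Thus $C(y)\cap E$, which has
dimension $m$ and contains $y^2$, lies in $E_x$. Both assertions therefore hold on a dense
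subset of $E_x$, and both are closed conditions.
\end{proof}

Finally, we record an identity. If $*$ is a commutative product, $\ell$ a linear form and
$x\circ y=x*y+\ell(x)y+\ell(y)x$, then $x^2=x*x+2\ell(x)x$, and expansion gives
\begin{equation}\label{cube}
x\circ x^2=x*(x*x)+3\ell(x)x^2+\big(\ell(x*x)-2\ell(x)^2\big)x .
\end{equation}

\section{Algebras without an omnipresent idempotent}\label{sec:families}

In this section, we establish the division criterion for $M(\ell,\f)$ and describe the
isomorphisms between these algebras. Call a pair $(u,w)\in M\times M^\vee$ \emph{singular}
if
$$w(u)=0\qquad\text{and}\qquad w(u*u)=\nu(w).$$
This property is unchanged when $u$ is replaced by $-u$. Condition (D2) says that
$(\f w,w)$ is singular only for $w=0$.

\begin{prop}\label{models}
The following hold for each $M\in\{M_+,M_-,M_0\}$.
\begin{enumerate}
\item $x*(x*x)=\gamma(x)x$ and $x\times(x*x)=0$.
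\item If $x\w(x*x)\ne0$, then $\{y\mid x\times y=0\}=\spann\{x,x*x\}$. If $x\times M=0$,
  then $x=0$.
\item Every alternating bilinear map $K$ on $M$ with $K(x,x*x)=0$ for all $x$ factors
  uniquely as $K(x,y)=\f(x\times y)$, with $\f$ linear.
\item If $u\in x*y+\spann\{x,y\}$, then $(u,x\times y)$ is singular.
\item If $(u,w)$ is singular and $w\ne0$, then the elements $y\in\ker w$ satisfying
  $$w(x*y)+\Theta(x,y,u)=0\quad\text{for all }x\in M$$
  form a space of dimension at least two.
\end{enumerate}
\end{prop}

\begin{proof}
The second part of (2) says that $\times:\Lambda^2M\to M^\vee$ is onto, so that its kernel
has dimension $20$. Given (1) and (2), part (3) thus amounts to showing that the span $N$ of
the elements $x\w(x*x)$ has dimension at least $20$.

\emph{The spaces $M_\pm$.} We may complexify, and work in $\mathfrak{sl}_3(\C)$. Here
$x\times y=[x,y]/2i$. Part (1) follows from the Cayley--Hamilton theorem. If $I,x,x^2$ are
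linearly independent, they span the centraliser of the matrix $x$; also,
$\mathfrak{sl}_3(\C)$ has trivial centre. This gives (2). The kernel of the bracket on
$\Lambda^2\mathfrak{sl}_3(\C)$ is the sum of two non-isomorphic irreducible ten-dimensional
modules, which are interchanged by transposition. Since $N$ is a non-zero submodule stable
under transposition, (3) follows.

Comparing traces of squares and cubes, we see that $(u,w)$ is singular if and only if
$u+iw$ and $u-iw$ have the same characteristic polynomial. Let $u=x*y+\alpha x+\beta y$ and
$w=x\times y$, and put $X=x+\beta I$, $Y=y+\alpha I$. Then $XY=u+iw+\tau I$ and
$YX=u-iw+\tau I$ for a scalar $\tau$. This proves (4).

For (5), observe that
$$w(x*y)+\Theta(x,y,u)=\tfrac1{2i}\tr\Big(x\big(y(u+iw)-(u-iw)y\big)\Big).$$
If $u+iw$ and $u-iw$ have the same characteristic polynomial, then the solutions
$y\in\C^{3\times3}$ of $y(u+iw)=(u-iw)y$ form a space of dimension at least three. This is
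clear when the eigenvalues are distinct. The general case follows by semicontinuity, on
perturbing the common diagonal of triangular forms of the two matrices. Taking traces shows
that every solution satisfies $\tr(wy)=0$, and the traceless solutions form a space of
dimension at least two. Note that we have proved (5) for complex singular pairs as well.

\emph{The space $M_0$ as a limit of $M_-$.} Put $S=\diag(1,-1)$ and represent $\HH$ by
complex matrices, with
$\qi=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
$\qj=\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$ and $\qk=iS$. Identify the
quaternions $v$ and $\xi$ with their first columns. We use $(a,v,t)$ and $(p,\xi,\theta)$ as
coordinates on $M_-$ and $M_-^\vee$, by letting them stand for the traceless part of $X$ and
for $w$ respectively, where
$$X=\begin{pmatrix}a+\frac t2S&v\\ \bar v^TS&0\end{pmatrix},\qquad
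w=\begin{pmatrix}\frac12\bar p+\theta S&\frac12S\xi\\ \frac12\bar\xi^T&-p_0\end{pmatrix}.$$
Here $\bar p$ is the conjugate quaternion, and
$\tr(wX)=\langle p,a\rangle+\langle\xi,v\rangle+\theta t$. Block multiplication gives the
following formulae for the structure of $M_-$, in which $q$ is a quadratic map:
\begin{align*}
x*x&=\big(a^2+q(v,t),\;av+\tfrac t2Sv,\;2a_0t+|v|^2\big)-\tfrac43a_0x,\\
\Theta(x,x',x'')&=\sum_{\text{cyclic}}\big(t\langle\qk a',a''\rangle
  -\langle\qk(a+\tfrac t2S)v',v''\rangle\big),\\
\nu(w)&=p_0\theta^2+\tfrac14\theta|\xi|^2-\tfrac14p_0|p|^2-\tfrac18\bar\xi^TpS\xi .
\end{align*}
For $\e\ne0$, let $g(a,v,t)=(a,\e v,\e^2t)$, and define
$$x*_\e y=g^{-1}(gx*gy),\quad \gamma_\e=\gamma g,\quad
\Theta_\e=\e^{-2}\Theta(g\,\cdot,g\,\cdot,g\,\cdot),\quad\nu_\e(w)=\e^4\nu(wg^{-1}).$$
Replacing $(\Theta,\nu)$ by $(c\Theta,c^{-2}\nu)$, with $c\ne0$, does not affect (1), (4) or
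(5). So these statements hold for the $\e$-structure. By the formulae above, this structure
converges to that of $M_0$ as $\e\to0$. Hence (1) and (4) hold in $M_0$.

Let $(u,w)$ be singular for $M_0$, with $w\ne0$. It is a smooth point of the irreducible
complex quadric $w(u)=0$, on which $w(u*u)-\nu(w)$ does not vanish identically (take $u=0$).
Choose a holomorphic disc in the quadric, centred at $(u,w)$, on which this function is not
identically zero. By Hurwitz's theorem on zeros of holomorphic functions, $(u,w)$ is a limit
of complex pairs that are singular for the $\e$-structure. Semicontinuity now gives (5).

\emph{Parts (2) and (3) for $M_0$.} The definition of $\Theta$ gives
\begin{equation}\label{cross}
x\times x'=\big(\pi(\qk(ta'-t'a+v'\bar v)),\;\qk(a'v-av'),\;\langle\qk a,a'\rangle\big),
\end{equation}
where $\pi$ is the orthogonal projection of $\HH$ onto $\R\oplus W$. So $x\times x'=0$ means
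that
$$\langle\qk a,a'\rangle=0,\qquad av'=a'v,\qquad ta'-t'a+v'\bar v\in\R .$$
If this holds for all $x'$, then clearly $x=0$. If $a\notin\R$, then
$a'\in\spann\{1,a\}$, and $a'$ determines $v'$ and $t'$. If $a\in\R\minus\{0\}$, then
$v'=a'v/a$ and $(at+|v|^2)a'\in\R$; thus $a'\in\R$, unless $\sigma(x)=ax$. If $a=0$ and
$v\ne0$, then $a'=0$ and $v'\in\R v$. If $a=v=0$, then $\sigma(x)=0$. So the solutions form a
space of dimension at most two whenever $x\w\sigma(x)\ne0$, which proves (2).

Write $x=a_0c+b+v+tz$, where $c=(1,0,0)$ and $z=(0,0,1)$. Then
$$x\w(x*x)=x\w\big(-|b|^2c+a_0b+bv+(a_0t+|v|^2)z\big),$$
and $N$ contains each component of this expression that is homogeneous in all of
$a_0,b,v,t$. Hence it contains
$$c\w b,\qquad c\w z,\qquad v\w z,\qquad c\w bv+v\w b,\qquad |v|^2b\w z+v\w bv .$$
These five families lie in independent summands of $\Lambda^2M_0$. The first four span
spaces of dimensions $2$, $1$, $4$ and $8$. In the last one, the choices
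$(b,v)=(\qi,1)$, $(\qi,\qj)$, $(\qi,1+\qj)$, $(\qj,1)$, $(\qj,\qi)$ give five linearly
independent elements $v\w bv$. Thus $\dim N\ge20$.
\end{proof}

By Proposition~\ref{models}(1) and (\ref{cube}), the algebra $M(\ell,\f)$ satisfies
\begin{equation}\label{rank3}
xx^2=x^2x=3\ell(x)x^2+Q_\ell(x)x .
\end{equation}

\begin{prop}\label{division}
The algebra $M(\ell,\f)$ is a division algebra if and only if \textup{(D1)} and
\textup{(D2)} hold. In this case, it has no omnipresent idempotent.
\end{prop}

\begin{proof}
Suppose first that $x^2\ne0$ for all $x\ne0$. This is so in a division algebra and, by
(\ref{rank3}), also under (D1). Let $P$ be a two-dimensional subspace with $P\times P=0$.
By Lemma~\ref{basic}(1) and Proposition~\ref{models}(2), we have $P=\spann\{y,y^2\}$ for all
$y$ in a dense subset of $P$. Hence $P$ is a commutative subalgebra. Computing in the basis
$y,y^2$, and then using continuity, we get
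\begin{equation}\label{det}
\det(L_y|_P)=-Q_\ell(y)\qquad\text{for all }y\in P.
\end{equation}
Every $x\ne0$ lies in such a plane, because the radical of the alternating form
$\Theta(x,\cdot,\cdot)$ contains $x$ and has even dimension. Thus (D1) is necessary.

Now assume (D1) and (D2), and let $xy=0$. Put $w=x\times y$. Then $x\circ y=-\f w$, so
$(\f w,w)$ is singular by Proposition~\ref{models}(4). By (D2), $w=0$. Hence $x$ and $y$ lie
in a plane $P$ as above, and (\ref{det}) shows that $x=0$ or $y=0$. So the conditions are
sufficient.

Assume that $M(\ell,\f)$ is a division algebra, and let $\f^T:M^\vee\to M$ be the transpose
of $\f$. For $w\in M^\vee$ and $u=\f^Tw$, we have
$$w(xy)=w(x*y)+\Theta(x,y,u)+\ell(x)w(y)+\ell(y)w(x).$$
If $w\ne0$ and $(u,w)$ were singular, then the space in Proposition~\ref{models}(5) would
contain some $y\ne0$ with $\ell(y)=0$. Then $w(xy)=0$ for all $x$, although $R_y$ is onto.
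Hence $\f^T$ satisfies (D2). By the sufficiency already proved, $M(\ell,\f^T)$ is a division
algebra. Applying the same argument to it, we find that $\f$ satisfies (D2).

Finally, an omnipresent idempotent $e$ would lie in all the planes $P$. Then $e\times M=0$,
contrary to Proposition~\ref{models}(2).
\end{proof}

\begin{rmk}\label{exist}
Condition (D2) holds whenever the quadratic form $w(\f w)$ is definite. Condition (D1) holds
in $M_+$ for $\ell=0$. In $M_0$, the form $\ell=\frac23a_0-\frac12t$ gives
$$Q_\ell(x)=-\big(a_0^2-a_0t+\tfrac12t^2+|b|^2+\tfrac12|v|^2\big),$$
which is definite. The same $\ell$ then satisfies (D1) for $*_\e$ with $\e$ small, and this
product is isomorphic to that of $M_-$. So in each of the three cases, the division algebras
correspond to a non-empty open subset of the $72$-dimensional space of pairs $(\ell,\f)$.

The algebras $M_+(0,\delta\,\mathrm{id})$, $\delta\ne0$, are the generalised pseudo-octonion
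algebras of \cite{BBO}. Definiteness of $w(\f w)$ is not necessary, nor even invertibility
of $\f$: the orthogonal projection of $M_+$ onto $w_0^\perp$ satisfies (D2) whenever
$\det w_0\ne0$.
\end{rmk}

For $f\in\Aut(M,*)$, Proposition~\ref{models}(3) provides a unique
$\hat f\in\mathrm{GL}(M^\vee)$ such that $fx\times fy=\hat f(x\times y)$.

\begin{prop}\label{iso}
If $M(\ell,\f)$ and $M'(\ell',\f')$ are isomorphic, then $M=M'$. The isomorphisms are
exactly the maps $f\in\Aut(M,*)$ with $\ell'=\ell f^{-1}$ and $\f'=f\f\hat f^{-1}$. The
groups $\Aut(M,*)$ are as follows.
\begin{enumerate}
\item $\Aut(M_\pm,*)$ consists of the maps $x\mapsto UxU^{-1}$ and $x\mapsto Ux^TU^{-1}$,
  where $\bar U^TG_\pm U=G_\pm$. For these, $\hat f=f$ and $\hat f=-f$ respectively.
\item $\Aut(M_0,*)$ is generated by the maps
  \begin{align*}
  (a,v,t)&\mapsto\big(a,\;v+ar,\;t-2\langle v,r\rangle-a_0|r|^2+\langle d,a\rangle\big),
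  && r\in\HH,\ d\in W,\\
  (a,v,t)&\mapsto\big(gag^{-1},\;gvh,\;|h|^2t\big), && g,h\in\HH\minus\{0\},
  \end{align*}
  where $|g|=1$ and $gWg^{-1}=W$.
\end{enumerate}
\end{prop}

\begin{proof}
An isomorphism $f$ preserves the coefficient of $x^2$ in (\ref{rank3}), so $\ell'f=\ell$. It
therefore preserves $*$, and hence $\gamma$. The signatures of $\gamma$ on $M_+$, $M_-$ and
$M_0$ are $(8,0)$, $(4,4)$ and $(1,2)$, so $M=M'$. Comparing commutators gives
$\f'\hat f=f\f$. The converse is immediate.

An automorphism of $(M_\pm,*)$ extends to a Jordan automorphism of $\C^{3\times3}$, which is
a conjugation, possibly composed with transposition. Those preserving $M_\pm$ are the ones
in (1).

The maps in (2) preserve $\sigma$ and $a_0$, hence also $*$. Conversely, let
$f\in\Aut(M_0,*)$. It preserves $\R z$, the set of elements in the radical of $\gamma$ with
$x*x=0$. As $x*z=\frac13a_0z$, it preserves $a_0$ and $\sigma$. Hence
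$f(c)=(1,r,-|r|^2)$ for some $r$, and we may assume that $f(c)=c$. Then $f$ preserves the
eigenspaces of $\sigma(c,\cdot)$, so it preserves $\{0\}\times\HH\times\{0\}$ and
$W\oplus\R z$. Using a suitable $d$, we may assume that $f(W)=W$. Now $f|_W$ is an isometry,
and using a suitable $g$ we may assume that it is the identity. Then $f$ acts on $\HH$ as a
map commuting with left multiplication by $\qi$ and $\qj$, that is, as some $v\mapsto vh$.
Finally $f(z)=|h|^2z$.
\end{proof}

\section{Algebras with a central element}\label{sec:idp}

We now draw some consequences of Theorems~\ref{main1} and~\ref{main2}. The first extends the
classification in \cite{DR}, and answers the question from \cite{DRT} in the negative.

\begin{cor}
Let $A$ be a third-power associative division algebra with $\dim A\ge4$.
\begin{enumerate}
\item If $\dim A=4$, then $A$ is isomorphic to exactly one algebra in the list given in
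  \cite[Corollary~13]{DR}.
\item The algebra $A$ has a non-zero element commuting with all of $A$ if and only if it is
  a planar isotope of a quadratic division algebra.
\item If $A$ is unital, then it is quadratic.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate from Theorem~\ref{main1}. By the same theorem, a central element
$e\ne0$ satisfies $x\w x^2\w e=0$ for all $x$. Taking $e=1$ gives (3). In general, $A$ has
an omnipresent idempotent by Lemma~\ref{basic}(2), and is a planar isotope by
\cite[Theorem~8]{DR}. Conversely, the element $1$ is central in every planar isotope.
\end{proof}

The next statement was proved in \cite[Lemma~16]{DR} for power-commutative division algebras
of dimension four, and conjectured there in dimension eight, at least for central $e$.

\begin{cor}
Let $B$ be a two-dimensional subalgebra of a third-power associative division algebra $A$.
Then every idempotent $e\in A$ that commutes with all elements of $B$ belongs to $B$.
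\end{cor}

\begin{proof}
We may assume that $\dim A\ge4$ and $e\ne0$. Write $B=\spann\{x,x^2\}$. If $A$ has an
omnipresent idempotent $f$, then $f\in B$ and $y^2\in\spann\{y,f\}$ for all $y$. So $B+\R e$
is a commutative subalgebra, and equals $B$ by Lemma~\ref{known}(1).

Otherwise, we may take $A=M(\ell,\f)$. Then $w=e\times x$ satisfies $\f w=0$. We claim that
$\nu(w)=0$; note that $e*e\in\R e$. In $M_\pm$, the matrix $e$ differs from a scalar by a
matrix of rank one, so $w$ has rank at most two. In $M_0$, the first component of $e$ is
real, so the last component of $w$ vanishes by (\ref{cross}). This proves the claim. Now
(D2) gives $w=0$, and $e\in B$ by Proposition~\ref{models}(2).
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec:proof1}

Let $A$ be a third-power associative division algebra of dimension $n$. If $n\le2$, then $A$
is spanned by some pair $x,x^2$, and so is commutative. Assume that $n\in\{4,8\}$, and let
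$m$ be the least dimension of a centraliser in $A$. The proof has two steps:
\begin{enumerate}\renewcommand{\labelenumi}{\arabic{enumi}.}
\item We have $m\le2$.
\item Every element lies in a two-dimensional commutative subalgebra.
\end{enumerate}

For the first step, call a non-zero subspace $F\subset A$ \emph{thick} if it is closed under
squaring and $\dim(C(y)\cap F)\ge3$ for all $y\in F$.

\begin{lma}\label{exists}
If $m\ge3$, then $A$ has a thick subspace of dimension at most five.
\end{lma}

\begin{proof}
Choose $x$ with $\dim C(x)=m$. By Lemma~\ref{descent}, $E=\{y\mid[y,A]\subset[x,A]\}$ is
thick. The linear forms $\lambda$ vanishing on $[x,A]$ constitute a space of dimension $m$,
and each of them induces an alternating form $\lambda([\,\cdot\,,\cdot\,])$ on $A/E$. By
Lemma~\ref{codim}, those inducing the zero form constitute a space of dimension at most one.
Hence $\dim\Lambda^2(A/E)\ge m-1\ge2$. Thus $\dim A/E\ge3$, and $\dim E\le5$.
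\end{proof}

\begin{lma}\label{none}
The algebra $A$ has no thick subspace of dimension at most five.
\end{lma}

\begin{proof}
Suppose otherwise, and let $F$ be a thick subspace of least dimension $k$, so that
$3\le k\le5$. Choose $x\in F$ with $\dim(C(x)\cap F)$ minimal. By Lemma~\ref{descent}, $F_x$
is thick, whence $F_x=F$. This means that $[F,F]=[x,F]$, and so
$$\dim[F,F]\le k-3 .$$
Since $F$ is closed under squaring, $F\circ F\subset F$. The multiplication thus restricts to
a non-singular bilinear map $F\times F\to F+[F,F]$, whose target has dimension at most
$2k-3$.

If $k=5$, this contradicts Lemma~\ref{known}(2). If $k=3$, then $F$ is a commutative
subalgebra, contradicting Lemma~\ref{known}(1).

Let $k=4$. Then $[y,y']=\omega(y,y')u$ on $F$, for some $u\ne0$ and an alternating form
$\omega$. If $\omega$ is degenerate, it vanishes on a three-dimensional subspace $F'$. The
multiplication $F'\times F'\to F$ is then symmetric and non-singular, again contradicting
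Lemma~\ref{known}(1). If $\omega$ is non-degenerate, write
$\omega(y,y')=\langle Ty,y'\rangle$, for a scalar product on $F$ and $T\in\mathrm{GL}(F)$.
Third-power associativity says that $y^2\perp Ty$. So $y\mapsto y^2$ and $T$ are linearly
homotopic as maps from the unit sphere $S^3\subset F$ to $F\minus\{0\}$. But $T$ has degree
$\pm1$, while squaring factors through the double covering $S^3\to\R\mathrm{P}^3$ and has
even degree.
\end{proof}

Together, the two lemmata show that $m\le2$. For the second step, let $U$ be the set of all
$x$ with $\dim C(x)\le2$ and $x\w x^2\ne0$. By the first step and Lemma~\ref{basic}(1), it is
a non-empty Zariski open subset of $A$, and $C(x)=\spann\{x,x^2\}$ for $x\in U$. Fix
$x\in U$. The plane $P=C(x)$ is commutative, so every $y\in P\cap U$ satisfies $C(y)=P$, and
hence $y^2\in P$. As $P\cap U$ is dense in $P$, it follows that $P$ is a commutative
subalgebra.

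The commutative subalgebras form a compact subset of the Grassmannian of planes in $A$. Their
union is therefore closed. It contains $U$, so it is all of $A$. This proves
Theorem~\ref{main1}.

\section{Proof of Theorem~\ref{main2}}\label{sec:proof2}

Let $A$ be a third-power associative division algebra of dimension $n\ge4$, without an
omnipresent idempotent. In view of Section~\ref{sec:families}, it only remains to show that
$A$ is isomorphic to some $M(\ell,\f)$.

We pass first to a pseudo-composition algebra and then to a cubic Jordan algebra. This method
comes from the work of Meyberg and Osborn \cite{MO} and Walcher \cite{Wa} on commutative
algebras of rank three. We include the proofs, since we must allow a degenerate form
$\gamma$.

\begin{lma}\label{pseudo}
There are a linear form $\ell$ and a quadratic form $\gamma$ on $A$ such that the product
$x*y=x\circ y-\ell(x)y-\ell(y)x$ satisfies $x*(x*x)=\gamma(x)x$. Moreover:
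\begin{itemize}
\item[(N1)] there is no plane on which $x*x$ vanishes identically;
\item[(N2)] there is no $e\ne0$ such that $x\w(x*x)\w e=0$ for all $x$.
\end{itemize}
\end{lma}

\begin{proof}
Let $g$ be a greatest common divisor of the coordinates of the non-zero cubic map
$x\w x^2$. Applying Lemma~\ref{known}(3) twice, we obtain $x^2=g(x)f(x)+\mu(x)x$, where $\mu$
is linear and $f\ne0$ is homogeneous of degree $2-\deg g$. If $\deg g=2$, then $f$ is
constant, and Lemma~\ref{basic}(2) gives an omnipresent idempotent. If $\deg g=1$, then
$x^2=0$ on the non-zero space $\ker g\cap\ker\mu$. Hence $g$ is constant.

By the proof of Theorem~\ref{main1}, $x\w(x\circ x^2)=3\ell(x)\,x\w x^2$ for a rational
function $\ell$, homogeneous of degree one. Its denominator divides $g$, so $\ell$ is linear.
Now (\ref{cube}) gives $x\w(x*(x*x))=0$, and Lemma~\ref{known}(3) provides $\gamma$.

A plane as in (N1) would contain some $x\ne0$ with $\ell(x)=0$, and then $x^2=0$. Finally,
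(N2) follows from Lemma~\ref{basic}(2).
\end{proof}

It now suffices to prove that $(A,*)$ is isomorphic to one of the three algebras $(M,*)$.
Indeed, $K(x,y)=\frac12[x,y]$ satisfies $K(x,x*x)=0$, so Proposition~\ref{models}(3) then
puts the multiplication $xy=x\circ y+K(x,y)$ in the form (\ref{product}).

Polarising the identity $x*(x*x)=\gamma(x)x$ gives
\begin{gather}
2x*(x*y)+(x*x)*y=\gamma(x)y+2\gamma(x,y)x,\label{pol1}\\
x*(y*z)+y*(z*x)+z*(x*y)=\gamma(y,z)x+\gamma(z,x)y+\gamma(x,y)z.\label{pol2}
\end{gather}

\begin{lma}\label{jordan}
The form $\gamma(x*y,z)$ is symmetric in $x,y,z$. The unital algebra $J=\R1\oplus A$, in
which the product of $x,y\in A$ is $x*y+2\gamma(x,y)1$, is a Jordan algebra.
\end{lma}

\begin{proof}
Fix $x$, and put $u=x*x$, $Ly=x*y$ and $L'y=u*y$. In (\ref{pol2}), take $z=u$ and eliminate
$L'$ by means of (\ref{pol1}). The result is
$$\big(4L^3-3\gamma(x)L+\gamma(x,u)\big)y=\big(2\gamma(x,Ly)-\gamma(u,y)\big)x+\gamma(x,y)u .$$
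The operator on the left commutes with $L$, and $Lx=u$, $Lu=\gamma(x)x$. When $x\w u\ne0$,
comparing the coefficients of $u$ in this commutation relation gives
$\gamma(x,x*y)=\gamma(x*x,y)$. By density, this holds for all $x$. Polarising, we find that
each of $\gamma(x*y,z)$, $\gamma(y*z,x)$, $\gamma(z*x,y)$ is the mean of the other two, so
they are equal.

From (\ref{pol1}) we now get $(L'L-LL')y=2\gamma(u,y)x-2\gamma(x,y)u$. Together with the
symmetry just proved, this says that the multiplications by $u$ and by $x$ commute in $J$.
The Jordan identity follows.
\end{proof}

From here on, products and powers are taken in $J$. We use standard structure theory
\cite{Ja}: the quotient of $J$ by its largest nil ideal is semisimple, non-zero ideals of a
semisimple algebra are unital, and idempotents lift modulo nil ideals.

Define $\tr(\alpha1+x)=3\alpha$ and $s(X)=\frac12\big((\tr X)^2-\tr X^2\big)$. For $x\in A$
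we have $x^3=3\gamma(x)x+2\gamma(x,x*x)1$. Consequently, every $X\in J$ satisfies
\begin{equation}\label{CH}
X^3-(\tr X)X^2+s(X)X-\delta(X)1=0
\end{equation}
for a cubic form $\delta$. The bilinear form $\tr(XY)$ is associative. Its radical is the
radical $R\subset A$ of $\gamma$, which is therefore a nil ideal of $J$. If $X\ne0$ is
nilpotent, its minimal polynomial divides the cubic in (\ref{CH}). Thus $s(X)=0$, that is,
$(\tr X)^2=\tr X^2$, and induction on the index of nilpotency gives $\tr X=0$. It follows
that $R$ is the largest nil ideal of $J$.

\begin{lma}
If $R=0$, then $(A,*)$ is isomorphic to $(M_+,*)$ or to $(M_-,*)$.
\end{lma}

\begin{proof}
The algebra $J\otimes\C$ is semisimple, of degree three and of dimension $5$ or $9$. By the
classification of simple Jordan algebras \cite[Chapter~V]{Ja}, either it is the direct sum of
a one-dimensional ideal $\C c$ and a simple ideal of degree two, or it is simple. In the
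first case, the idempotent $c$ is unique, hence real, and $X^2\in\spann\{1,X,c\}$ for all
$X$. This contradicts (N2).

The simple complex Jordan algebras of degree three have dimensions $6$, $9$, $15$ and $27$.
So $J$ is a real form of the Jordan algebra $\C^{3\times3}$. These real forms are
$\R^{3\times3}$ and $\R I\oplus M_\pm$. In each of them $\tr$ is the matrix trace, since
(\ref{CH}) is the minimal equation of a generic element. Thus $A$ consists of the traceless
matrices, and $x*y$ is the traceless part of the Jordan product. The case of $\R^{3\times3}$
is excluded by (N1), applied to the span of the matrix units $E_{12}$ and $E_{13}$.
\end{proof}

\begin{lma}
If $R\ne0$, then $(A,*)$ is isomorphic to $(M_0,*)$.
\end{lma}

\begin{proof}
If $x\in R$ and $y\in A$, then $xy=x*y$. Also $x^3=0$, whence $(x^2)^2=0$. So there exists
$z\in R\minus\{0\}$ with $z^2=0$.

We claim that $\R z$ is an ideal. Let $y\in A$. By (\ref{pol1}), we have $z(zy)=0$ and
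\begin{equation}\label{yyz}
2y(yz)+(y*y)z=\gamma(y)z .
\end{equation}
Multiplying (\ref{yyz}) by $z$ gives $z(y(yz))=0$. Then (\ref{pol2}), applied to $z,y,zy$,
gives $(zy)^2=0$. Hence all squares in $\spann\{z,zy\}$ vanish, and $zy\in\R z$ by (N1), as
claimed.

If $z'\in R\minus\R z$ also had square zero, then $zz'\in\R z\cap\R z'=0$, contradicting
(N1). Therefore
\begin{equation}\label{rad}
\{x\in R\mid x^2=0\}=\R z\qquad\text{and}\qquad RR\subset\R z .
\end{equation}

Write $yz=\mu(y)z$ for $y\in A$. By (\ref{yyz}), $2\mu(y)^2+\mu(y*y)=\gamma(y)$. This says
that $\chi(\alpha1+y)=\alpha-2\mu(y)$ defines an algebra homomorphism $\chi:J\to\R$. Its
kernel $H$ contains $R$, and for $X\in H$ we have
\begin{equation}\label{inH}
Xz=\tfrac12(\tr X)z,\qquad X^3=(\tr X)X^2-s(X)X ;
\end{equation}
the second equation holds because applying $\chi$ to (\ref{CH}) gives $\delta(X)=0$. We
identify $H$ with $A$ by $X\mapsto X-\frac13(\tr X)1$. Under this identification,
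\begin{equation}\label{star}
X*X=X^2-\tfrac23(\tr X)X .
\end{equation}

By (\ref{rad}) and (N2), $H\ne R$. Lift the identity element of $H/R$ to an idempotent
$c\in H$, and let $H=H_1\oplus H_{1/2}\oplus H_0$ be the Peirce decomposition. Then
$H_{1/2}+H_0\subset R$. Putting $X=c$ in (\ref{inH}) gives $\tr c\in\{1,2\}$, and shows that
$z\notin H_0$. Hence $H_0H_0\subset H_0\cap\R z=0$, and $H_0=0$ by (\ref{rad}).

Suppose that $\tr c=1$. Then $z\in H_{1/2}$ and $H_{1/2}H_{1/2}\subset H_1\cap\R z=0$, so
$H_{1/2}=\R z$. Differentiating the cubic identity (\ref{inH}) at $c$ in a direction
$X\in H_1$ gives $X=(\tr X)c$. Thus $n=2$, a contradiction.

So $\tr c=2$ and $z\in H_1$. Differentiating the same identity at $X\in H_1$ in the direction
$c$ gives
\begin{equation}\label{quad}
X^2=(\tr X)X-s(X)c\qquad(X\in H_1).
\end{equation}
Put $V=H_{1/2}$, and write $H_1=\R c\oplus W\oplus\R z$, where $W\oplus\R z$ is the kernel of
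$\tr$ on $H_1$. By (\ref{inH}), $Wz=Vz=0$. By (\ref{rad}), $v^2=\beta(v)z$ for an anisotropic
quadratic form $\beta$ on $V$. Changing the sign of $z$ if necessary, we may take $\beta$ to
be positive definite. By (\ref{quad}) and (N1), the form $s$ is anisotropic on $W$.

For $b\in W$ and $v\in V$, put $\rho(b)v=2bv\in V$. Then $X=a_0c+b+v+tz$ has the square
\begin{equation}\label{square}
X^2=\big(a_0^2-s(b)\big)c+2a_0b+\big(a_0+\rho(b)\big)v+\big(2a_0t+\beta(v)\big)z .
\end{equation}
If $V=0$ then $X^2\in\spann\{X,c\}$, and if $W=0$ then $X^2\in\spann\{X,z\}$. By (N2), both
$V$ and $W$ are non-zero.

For $X=b+v$, the cubic identity (\ref{inH}) reads $X^3=-s(b)X$, while (\ref{square}) gives
$$X^3=-s(b)b+\tfrac12\big(\rho(b)^2-s(b)\big)v+\beta\big(v,\rho(b)v\big)z .$$
Hence $\rho(b)$ is skew with respect to $\beta$, and $\rho(b)^2=-s(b)$. It follows that $s$
is positive definite on $W$, and that $\dim V$ is even. Then $\dim W=n-2-\dim V$ is even as
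well, and so at least two. Two orthonormal elements of $W$ act on $V$ as anticommuting
orthogonal complex structures, making $V$ a left $\HH$-module. This forces $n=8$,
$\dim V=4$ and $\dim W=2$.

We can thus identify $W$ with $\spann\{\qi,\qj\}$ and $V$ with $\HH$, isometrically, so that
$\rho$ becomes left multiplication. Now (\ref{square}) says that $X^2=\sigma(X)$. Since
$\tr X=2a_0$, equation (\ref{star}) is the definition of the product $*$ on $M_0$.
\end{proof}

The last two lemmata complete the proof of Theorem~\ref{main2}.

\end{document}
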